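\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\BS}{\widetilde{\mathcal{B}}}
\newcommand{\Ap}{\mathcal{A}^p_\sigma}
\newcommand{\EL}{\mathcal{L}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spt}{\sigma_{\mathrm{pt}}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Universal translates]{The universal translates of weighted composition operators with automorphic symbol}
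\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\psi$ be an automorphism of the unit disc and let $u$ be any non-zero bounded holomorphic function. We prove that $uC_\psi-\lambda I$ is universal, in the sense of Rota, on the Hardy space $H^p$, $1\le p<\infty$, if and only if $\lambda$ is an interior point of the point spectrum of $uC_\psi$. These $\lambda$ form an annulus, whose radii we compute, if $\psi$ is hyperbolic, and there are none otherwise. On weighted Bergman spaces the corresponding annulus still gives universal operators, and it is optimal for regular weights. For general weights, however, the characterization fails there: every open, rotation invariant subset of an annulus is the set of universal translates of some invertible $uC_\psi$. These results sharpen a theorem of Abad\'ias, Gonz\'alez-Do\~na and Oliva-Maza and answer their question on the Banach space case.
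\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The \textit{Invariant Subspace Problem} is the classical reason to look for single operators which contain all the others, an idea due to Rota \cite{Rota}. Let $X$ be an infinite-dimensional complex Banach space and $\EL(X)$ its algebra of bounded operators. One calls $U\in\EL(X)$ \textbf{universal} if for each $V\in\EL(X)$ there are a scalar $c\neq0$ and an operator $\Phi\in\EL(X)$, bounded below, such that
\begin{equation*}
U\Phi=c\,\Phi V .
\end{equation*}
Thus $cV$ is similar to the restriction of $U$ to a closed invariant subspace. A negative solution of the problem for Hilbert spaces has recently been announced (see \cite{Tao}), and universality is what carries such an example into concrete spaces of functions \cite{CEN}. Nothing below depends on that development.

\medskip

Translations do not change invariant subspaces, so the natural object attached to $T\in\EL(X)$ is the set
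$$\U(T):=\{\lambda\in\C\,:\,T-\lambda I\text{ is universal}\}.$$
The usual way of finding points in it is the following result \cite{Caradus}.

\begin{theorem}[Caradus]\label{Caradus}
A surjective operator on a separable Hilbert space is universal if its kernel is infinite-dimensional.
\end{theorem}

In the other direction, Schroderus and Tylli \cite{ST} showed that on a Hilbert space $\U(T)$ lies in the interior of the point spectrum $\spt(T)$. For Banach space versions of these two facts see Lemay \cite{Lemay}.

\subsection{Earlier work on (weighted) composition operators}
For holomorphic maps $u:\D\to\C$ and $\psi:\D\to\D$ on the unit disc, put $uC_\psi f:=u\cdot(f\circ\psi)$. Nordgren, Rosenthal and Wintrobe \cite{NRW} proved that, for a hyperbolic automorphism $\psi$, the set $\U(C_\psi)$ on $H^2$ is the interior of the spectrum. Another proof is in \cite{CG}, and linear fractional symbols which are not automorphisms are treated in \cite{CN}. Spectra of weighted operators with automorphic symbol were computed, under regularity assumptions on $u$, in \cite{AGMO,Gunatillake,HLNS}.

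The closest work to ours is that of Abad\'ias, Gonz\'alez-Do\~na and Oliva-Maza \cite{AGO}. For an invertible $uC_\psi$ with hyperbolic symbol on a Hardy or weighted Bergman Hilbert space, they use Theorem \ref{Caradus} to find an annulus inside $\U(uC_\psi)$; see \eqref{old} below. For $p\ne2$ they reduce universality to a question about the eigenspaces, which they leave open. They also exclude parabolic and elliptic symbols for weights in the disc algebra, and raise the case of other weights.

Here we determine $\U(uC_\psi)$ on every Hardy space, for all automorphisms and all weights, and we show how much of the answer survives on Bergman spaces. Theorem \ref{Caradus} cannot do this, because it may happen that $\U(uC_\psi)$ is non-empty and none of the universal translates is surjective (Proposition \ref{notonto}).

\subsection{Banach spaces of analytic functions on $\D$}
Throughout, $1\le p<\infty$, $\sigma>-1$, and $m$ is normalized Lebesgue measure on $\T=\partial\D$. The Hardy space $H^p$ and the weighted Bergman space $\Ap$ consist of the holomorphic functions on $\D$ for which, respectively,
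$$\|f\|^p=\sup_{r<1}\int_\T|f(r\xi)|^p\,dm(\xi)\quad\text{or}\quad\|f\|^p=\int_\D|f(z)|^p(1-|z|^2)^\sigma\,dA(z)$$
is finite. We use the basic theory of $H^p$ as in \cite{Duren}. From \cite[Chapter 5]{HKZ} we take the existence of sampling sequences: there is $(z_k)\subset\D$ such that $\sum_k|f(z_k)|^p(1-|z_k|^2)^{\sigma+2}$ is comparable to $\|f\|^p$ for $f\in\Ap$. In particular, $\Ap$ embeds isomorphically into $\ell^p$.

\subsection{Notation}
\begin{enumerate}
\item $\B$ is either $H^p$, with $\gamma:=1/p$, or $\Ap$, with $\gamma:=(\sigma+2)/p$. In both cases $|f(z)|\le C\|f\|(1-|z|^2)^{-\gamma}$. The letters $C,c$ denote positive constants which may change, and $\asymp$ denotes comparability.
\item $\psi$ is an automorphism of $\D$, with iterates $\psi_n$, $n\in\Z$, and $u\in H^\infty$ is not identically zero. Boundedness of $u$ is equivalent to that of $uC_\psi$, and $uC_\psi$ is invertible exactly when $1/u\in H^\infty$. We put $u_0=v_0=1$ and
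$$u_n:=\prod_{j=0}^{n-1}u\circ\psi_j,\qquad v_n:=\prod_{j=1}^{n}u\circ\psi_{-j}=u_n\circ\psi_{-n}.$$
\item If $\psi$ is hyperbolic, $a,b\in\T$ are its attractive and repulsive fixed points and $\delta:=-\log\psi'(a)=\log\psi'(b)>0$. As in \cite{AGO}, $A^+,A^-$ are the upper and lower limits of $|u(z)|$ as $z\to a$ in $\D$, and $B^+,B^-$ are those at $b$.
\item For hyperbolic $\psi$ we introduce, with $\sup\emptyset=0$,
\begin{align*}
A&:=\sup\{r>0:\ \exists\,h\in H^\infty\setminus\{0\}\ \ \forall n\ge0,\ \ r^n|h|\le|u_n|\text{ on }\D\},\\
B&:=\inf\{s>0:\ \exists\,h\in H^\infty\setminus\{0\}\ \ \forall n\ge0,\ \ |hv_n|\le s^n\text{ on }\D\}.
\end{align*}
The numbers $r$ and $s$ in these sets are called \emph{admissible}. Finally,
$$\Omega:=\Big\{\lambda\in\C:\frac{B}{\psi'(b)^\gamma}<|\lambda|<\frac{A}{\psi'(a)^\gamma}\Big\}=\{Be^{-\gamma\delta}<|\lambda|<Ae^{\gamma\delta}\}.$$
\end{enumerate}
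When $uC_\psi$ is invertible, Proposition \ref{radii} gives
\begin{align}
A&=\sup\Big\{r>0:\int_\T\sup_{n\ge0}\log\frac{r^n}{|u_n|}\,dm<\infty\Big\},\label{Aint}\\
B&=\inf\Big\{s>0:\int_\T\sup_{n\ge0}\log\frac{|v_n|}{s^n}\,dm<\infty\Big\}.\label{Bint}
\end{align}

\subsection{Main results}
In this notation, \cite[Theorem 1.3]{AGO} states that $\lambda\in\U(uC_\psi)$ if $p=2$, $\psi$ is hyperbolic, $uC_\psi$ is invertible and
\begin{equation}\label{old}
\frac{B^+}{\psi'(b)^\gamma}<|\lambda|<\frac{A^-}{\psi'(a)^\gamma}.
\end{equation}
We shall see that $A\ge A^-$ and $B\le B^+$, so \eqref{old} implies $\lambda\in\Omega$. Our first result is a complete characterization on Hardy spaces.

\begin{theorem}\label{Hardy}
For every automorphism $\psi$, every non-zero $u\in H^\infty$ and every $1\le p<\infty$, the operator $uC_\psi$ on $H^p$ satisfies
$$\U(uC_\psi)=\inte\spt(uC_\psi).$$
This set equals $\Omega$ if $\psi$ is hyperbolic, and it is empty otherwise.
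\end{theorem}

For hyperbolic $\psi$, call $u$ \emph{regular} if one of the following holds:
\begin{enumerate}
\item[(R1)] $|u|$ has limits at $a$ and at $b$ (these limits are then $A$ and $B$);
\item[(R2)] $1/u$ and $(z-a)(z-b)u'(z)$ are bounded on $\D$.
\end{enumerate}

\begin{theorem}\label{Bergman}
Let $uC_\psi$ act on $\Ap$. If $\psi$ is not hyperbolic, then $\U(uC_\psi)$ is empty. If $\psi$ is hyperbolic, then
$$\Omega\subseteq\U(uC_\psi)\subseteq\inte\spt(uC_\psi),$$
and the three sets coincide when $u$ is regular.
\end{theorem}

One would expect regularity to be superfluous. It is not, and we can say exactly which sets occur for invertible operators.

\begin{theorem}\label{anyset}
Fix $\Ap$ and a hyperbolic automorphism $\psi$. Let $0<r<R<\infty$, and let $G$ be an open, rotation invariant, possibly empty subset of $\{r<|\lambda|<R\}$. Then there is an invertible $uC_\psi$ on $\Ap$ with
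$$\spt(uC_\psi)=\{r<|\lambda|<R\}\qquad\text{and}\qquad\U(uC_\psi)=G.$$
Conversely, for every invertible $uC_\psi$ the set $\U(uC_\psi)$ is open, rotation invariant and contained in such an annulus.
\end{theorem}

We also obtain a positive answer to the Question in \cite[Section 5]{AGO}.

\begin{corollary}\label{question}
Let $\psi$ be hyperbolic, let $uC_\psi$ be invertible on $\B$, and assume \eqref{old}. Then $\ker(uC_\psi-\lambda I)$ is complemented and contains an isomorphic copy of $\B$.
\end{corollary}

\subsection{Summary}
Section \ref{fields} contains a criterion for universality which does not involve surjectivity, together with the tools needed to apply it. In Section \ref{spectral} we locate the point spectrum and construct rapidly decaying eigenfunctions. Theorems \ref{Hardy} and \ref{Bergman} and Corollary \ref{question} are proved in Section \ref{proofs}. Section \ref{irregular} deals with the construction of weights and with Theorem \ref{anyset}.

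\section{Eigenvector fields and the strip model}\label{fields}

A \emph{field} for $T\in\EL(X)$ at $\lambda\in\C$ is a holomorphic map $K$, from a disc centred at $\lambda$ into $\EL(X)$, such that $TK(\mu)=\mu K(\mu)$ for all $\mu$ and $K(\lambda)$ is bounded below. The next proof is the argument of Caradus \cite{Caradus}, with the Taylor coefficients of $K$ in place of the powers of a right inverse.

\begin{lemma}\label{criterion}
If $T$ has a field at $\lambda$, then $T-\lambda I$ is universal.
\end{lemma}
\begin{proof}
Write $K(\mu)=\sum_{n\ge0}(\mu-\lambda)^nK_n$ and $U=T-\lambda I$. Then $UK_0=0$ and $UK_{n+1}=K_n$. Given $V\in\EL(X)$, the series $\Phi=\sum_{n\ge0}c^nK_nV^n$ converges in norm for small $c>0$, and $U\Phi=c\Phi V$. Since $\|\Phi-K_0\|\to0$ as $c\to0$, the operator $\Phi$ is bounded below for small $c$.
\end{proof}

On Bergman spaces, fields come from a gliding hump argument.

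\begin{lemma}\label{hump}
Let $T\in\EL(\Ap)$, let $D$ be a disc centred at $\lambda$, and let $f_j:D\to\Ap$, $j\ge1$, be uniformly bounded holomorphic maps with $Tf_j(\mu)=\mu f_j(\mu)$. Suppose that $\inf_j\|f_j(\lambda)\|>0$ and that $f_j(\mu)\to0$ pointwise on $\D$ for each $\mu\in D$. Then $T$ has a field at $\lambda$.
\end{lemma}
\begin{proof}
Let $2\rho$ be the radius of $D$, $M=\sup_{j,\mu}\|f_j(\mu)\|$ and $d=\inf_j\|f_j(\lambda)\|$. The Taylor coefficients $f_{j,n}$ of $f_j$ at $\lambda$ satisfy $\|f_{j,n}\|\le M(2\rho)^{-n}$. Hence $G_j:=\sum_n\rho^n|f_{j,n}|$ has norm at most $2M$ in $L^p((1-|z|^2)^\sigma dA)$, and the $G_j$ are uniformly bounded on compact subsets of $\D$. By Cauchy's formula and dominated convergence, $G_j\to0$ pointwise. So, after passing to a subsequence, there are disjoint annuli $E_j\subset\D$ with $\|G_j1_{\D\setminus E_j}\|\le2^{-j-1}d$. Splitting the $j$-th term according to $E_j$ and its complement, we get for every finitely supported sequence $\alpha$
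$$\Big\|\sum_j|\alpha_j|G_j\Big\|\le(2M+d)\|\alpha\|_{\ell^p},\qquad
\Big\|\sum_j\alpha_jf_{j,0}\Big\|\ge\Big(\frac{3d}4-\frac d2\Big)\|\alpha\|_{\ell^p}.$$
Thus $K_n\alpha:=\sum_j\alpha_jf_{j,n}$ defines operators $\ell^p\to\Ap$ with $\|K_n\|\le(2M+d)\rho^{-n}$, and $K_0$ is bounded below. For $|\mu-\lambda|<\rho$, the operator $\sum_n(\mu-\lambda)^nK_n$ sends the $j$-th unit vector to $f_j(\mu)$, so its range lies in $\ker(T-\mu I)$. Composing it with an embedding $\Ap\to\ell^p$ gives a field.
\end{proof}

On Hardy spaces we need a copy of $H^p$ whose norm can be read on a prescribed boundary set. The computation behind this goes back to Stein and Weiss \cite{SW}.

\begin{lemma}\label{onE}
If $E\subseteq\T$ and $m(E)>0$, there are a holomorphic $\varphi:\D\to\D$ and $c>0$ such that $\int_E|g\circ\varphi|^p\,dm\ge c\|g\|_{H^p}^p$ for all polynomials $g$.
\end{lemma}
\begin{proof}
We may assume $m(E)<1$. Let $G$ be holomorphic on $\D$, with real part the Poisson integral of $1_{\T\setminus E}$. It maps $\D$ into the strip $\Pi=\{0<\re z<1\}$. Its boundary values lie a.e.\ in $i\R$ on $E$ and in $1+i\R$ off $E$. If $\chi:\Pi\to\D$ is conformal and $\chi(G(0))=0$, then $\chi\circ G$ is an inner function vanishing at $0$, so it preserves $m$. Therefore the distribution of $G$ on $\T$ is the harmonic measure of $\Pi$ at $G(0)$, which has a positive continuous density $\omega$ on $i\R$. For $\varphi=e^{-G}$ we obtain
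\[\int_E|g\circ\varphi|^p\,dm=\int_\R|g(e^{-it})|^p\,\omega(it)\,dt\ge c\|g\|^p_{H^p}.\qedhere\]
\end{proof}

Now let $\psi$ be hyperbolic. Put
$$\St:=\{z=x+iy:|y|<\pi/2\},\qquad Q:=\{z\in\St:0\le x<\delta\}.$$
On $\St$, \emph{periodic} always means $\delta$-periodic. Choose an automorphism $\phi$ of $\D$ with $\phi(1)=a$ and $\phi(-1)=b$, and let $\tau(z):=\phi(\tanh(z/2))$. This is a conformal map of $\St$ onto $\D$, its derivative is a constant multiple of $(\tau-a)(\tau-b)$, and
$$\psi(\tau(z))=\tau(z+\delta),\qquad|\tau'(z)|\asymp e^{-|x|},\qquad1-|\tau(z)|^2=2|\tau'(z)|\cos y.$$
By a change of variables, $Jf:=(\tau')^\gamma f\circ\tau$ is a multiple of an isometry from $\B$ onto a space $\BS$ of holomorphic functions on $\St$, normed by $\|F\|^p=\int|F|^p\,d\nu$. Here $\nu$ is length on $\partial\St$ in the Hardy case, and $d\nu=(\cos y)^\sigma dx\,dy$ on $\St$ in the Bergman case. The operator $W:=J(uC_\psi)J^{-1}$ is given by
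\begin{equation}\label{W}
WF(z)=w(z)F(z+\delta),\qquad w(z):=u(\tau(z))\frac{\tau'(z)^\gamma}{\tau'(z+\delta)^\gamma}.
\end{equation}
The map $u\mapsto w$ is a bijection from $H^\infty(\D)$ onto $H^\infty(\St)$, and $1/u$ is bounded if and only if $1/w$ is. We pass freely between $uC_\psi$ and $W$, and use two facts.
\begin{enumerate}
\item[(F1)] Real translations are isometries of $\BS$. Hence $|F(x+iy)|\le C_y\|F\|$ with $C_y$ independent of $x$, and $\|C_{\psi_n}\|_{\EL(\B)}\le Ce^{\gamma\delta|n|}$ for $n\in\Z$.
\item[(F2)] A holomorphic $F$ on $\St$ with $|F|\le Ce^{-c|x|}$ belongs to $\BS$.
\end{enumerate}
For (F2) in the Hardy case, note that $J^{-1}F$ is a bounded function divided by the outer function $((z-a)(z-b))^\gamma$. So it is in the Smirnov class, and its boundary values are in $L^p$.

\section{Point spectrum estimates}\label{spectral}

In this section $\psi$ is hyperbolic. We start with the radii.

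\begin{proposition}\label{radii}
\begin{enumerate}
\item[(i)] $A^-\le A\le A^+$ and $B^-\le B\le B^+$.
\item[(ii)] Formula \eqref{Bint} holds for every $u$. Let $\theta$ be the inner factor of $u$. If $\prod_{j\ge0}|\theta\circ\psi_j|$ vanishes identically on $\D$, then $A=0$. Otherwise, and in particular if $1/u\in H^\infty$, formula \eqref{Aint} holds.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Evaluate the inequalities defining $A$ and $B$ at a point where $h\ne0$ and whose orbit avoids the zeros of $u$. Taking $n$-th roots gives $A\le A^+$ and $B\ge B^-$.

Let $s>B^+$, and choose $R>0$ with $|u\circ\tau|\le s$ for $x\le-R$. At most $(|x|+R)/\delta$ factors of $|v_n(\tau(z))|$ exceed $s$. Hence $|v_n\circ\tau|\le Cs^ne^{N|x|}$ for some positive integer $N$, and $h(z)=c(z-a)^N(z-b)^N$ shows that $s$ is admissible.

To prove $A\ge A^-$ we may assume $\|u\|_\infty\le1$. Let $0<r<A^-$ and let $D$ be a disc centred at $a$ with $|u|\ge r$ on $D\cap\D$. Let $g$ be the outer function with modulus $|u|$ on $D\cap\T$ and $1$ on the rest of $\T$, so that $r\le|g|\le1$. The function $k=u/g$ satisfies $|k|\le1$ on $\D$, $|k|\ge r$ on $D\cap\D$, and $|k|=1$ a.e.\ on $D\cap\T$. It therefore extends holomorphically across $D\cap\T$, with $|k(a)|=1$. Since $\psi_j\to a$ geometrically on compact sets, the product $h=\prod_{j\ge0}(k\circ\psi_j/k(a))$ converges to a non-zero function, and $|h|\le\prod_{j<n}|k\circ\psi_j|\le r^{-n}|u_n|$.

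(ii) The integrands in \eqref{Aint} and \eqref{Bint} are non-negative. If $r$ or $s$ is admissible, the corresponding integrand is at most $-\log|h|\in L^1(\T)$. If $r$ is admissible, then moreover the inner function $\theta_n=\prod_{j<n}\theta\circ\psi_j$ divides $h$. So $|h|\le\|h\|_\infty|\theta_n|$ for all $n$, and the infinite product is not identically zero.

Conversely, suppose that one of the integrands is integrable, and let $h_0$ be the outer function for which $-\log|h_0|$ is that integrand. In the case of \eqref{Bint} take $h=h_0$. In the case of \eqref{Aint} take $h=\Theta h_0$, where $\Theta$ is a locally uniform limit of a subsequence of $(\theta_n)$. Then $|\Theta|=\prod_{j\ge0}|\theta\circ\psi_j|\le|\theta_n|$, and $r^n|h_0|\le|u_n/\theta_n|$ on $\D$ because $u_n/\theta_n$ is outer.
\end{proof}

Summing along a bilateral orbit is a familiar way of producing eigenfunctions; for $C_\psi$ see Matache \cite{Matache}. The definitions of $A$ and $B$ provide a function whose orbit can be summed.

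\begin{proposition}\label{eigenfunction}
For each $\lambda\in\Omega$ there are $\varepsilon>0$ and a non-zero holomorphic function $F$ on $\St$ such that
\begin{equation}\label{decay}
WF=\lambda F,\qquad|F(z)|\le Ce^{-2\varepsilon|x|}.
\end{equation}
\end{proposition}
\begin{proof}
Choose admissible $r,s$ and $0<\kappa<\gamma$ with $s/|\lambda|\le e^{\kappa\delta}$ and $|\lambda|/r\le e^{\kappa\delta}$. A small multiple $h$ of the product of the two functions associated with $r$ and $s$ serves for both. For $n\ge0$ put
$$h_n:=(hv_n)\circ\psi_n,\qquad h_{-n}:=(h/u_n)\circ\psi_{-n}.$$
Then $|h_n|\le s^n$ and $|h_{-n}|\le r^{-n}$; in particular the singularities of $h_{-n}$ are removable. For all $n\in\Z$ we have $u\cdot(h_n\circ\psi)=h_{n+1}$ and $|\lambda^{-n}h_n|\le e^{\kappa\delta|n|}$. The entire function
\begin{equation}\label{k}
k(z):=e^{-z^2}\,\frac{\sin(\pi z/\delta)}{\pi z/\delta}
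\end{equation}
equals $1$ at $0$, vanishes on $\delta\Z\setminus\{0\}$, and is $O(e^{-x^2})$ on $\St$. Pick $x_0\in\R$ with $h(\tau(x_0))\ne0$ and set
$$f(z):=\sum_{n\in\Z}\lambda^{-n}h_n(\tau(z))\,k(z+n\delta-x_0),\qquad z\in\St.$$
As $\delta|n|\le|x|+|x+n\delta|$, the series converges locally uniformly and $|f|\le Ce^{\kappa|x|}$. Also $f(x_0)=h(\tau(x_0))\neq0$, and a shift of the index gives $u(\tau(z))f(z+\delta)=\lambda f(z)$. So $F=(\tau')^\gamma f$ satisfies \eqref{decay} with $2\varepsilon=\gamma-\kappa$.
\end{proof}

\begin{proposition}\label{upper}
If $\B=H^p$, or if $u$ is regular, then $\inte\spt(uC_\psi)\subseteq\Omega$.
\end{proposition}
\begin{proof}
Let $uC_\psi f=\lambda f$ with $0\neq f\in\B$. Then $\lambda\ne0$, so it suffices to prove that $Be^{-\gamma\delta}\le|\lambda|\le Ae^{\gamma\delta}$. By iteration,
\begin{equation}\label{iterate}
u_n\cdot(f\circ\psi_n)=\lambda^nf,\qquad v_nf=\lambda^nf\circ\psi_{-n},\qquad n\ge0.
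\end{equation}

Let $\B=H^p$ and $\rho>e^{\gamma\delta}$. By (F1), the function $\sum_{n\in\Z}\rho^{-|n|}|f\circ\psi_n|$ is in $L^p(\T)$. It dominates $|f|$, so it is the boundary modulus of an outer function $g$. Then $|f\circ\psi_n|\le\rho^{|n|}|g|$ on $\D$ for all $n\in\Z$. Thus $h=f/g$ is bounded, and \eqref{iterate} gives
$$(|\lambda|/\rho)^n|h|\le|u_n|,\qquad|hv_n|\le(\rho|\lambda|)^n.$$
Hence $|\lambda|\le\rho A$ and $B\le\rho|\lambda|$, and we let $\rho\to e^{\gamma\delta}$.

Now let $u$ be regular. By (F1) and \eqref{iterate}, at each point where $f\ne0$,
\begin{equation}\label{pointwise}
\liminf_n|u_n|^{1/n}\ge|\lambda|e^{-\gamma\delta},\qquad\limsup_n|v_n|^{1/n}\le|\lambda|e^{\gamma\delta}.
\end{equation}
Under (R1), take such a point whose orbit avoids the zeros of $u$. The two left-hand sides are then $A$ and $B$, by Proposition \ref{radii}(i).

Under (R2), $\log|u\circ\tau|$ is Lipschitz on $\St$. So the functions $n^{-1}\log|u_n\circ\tau|$ and $n^{-1}\log|v_n\circ\tau|$ are uniformly Lipschitz. Fix $0<r<|\lambda|e^{-\gamma\delta}$ and $s>|\lambda|e^{\gamma\delta}$. Applying \eqref{pointwise} on a sufficiently fine finite net of the bounded set $Q$, we get $|u_n\circ\tau|\ge cr^n$ and $|v_n\circ\tau|\le Cs^n$ on $Q$, for all $n$. A translation by $\pm\delta$ changes these moduli by a factor of at most $\|u\|_\infty\|1/u\|_\infty$. Hence, for some positive integer $N$,
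$$|u_n\circ\tau|\ge cr^ne^{-N|x|},\qquad|v_n\circ\tau|\le Cs^ne^{N|x|}\qquad\text{on }\St.$$
A small multiple of $(z-a)^N(z-b)^N$ shows that $r$ and $s$ are admissible.
\end{proof}

\section{Existence of fields}\label{proofs}

Multiplying an eigenfunction of $W$ by a periodic function gives another one; this is how infinite multiplicity is obtained in \cite[Theorem 4.3]{AGO}. Multiplying it by $e^{\zeta z}$ multiplies the eigenvalue by $e^{\delta\zeta}$. We combine the two operations, using $\zeta$ as a local coordinate for the eigenvalue.

\begin{theorem}\label{existence}
Let $\psi$ be hyperbolic. If \eqref{decay} has a non-zero holomorphic solution, and in particular if $\lambda\in\Omega$, then $uC_\psi$ has a field at $\lambda$ on $\B$. Consequently $\lambda\in\U(uC_\psi)$.
\end{theorem}
\begin{proof}
Note that $\lambda\neq0$, and that $F$ has non-zero boundary values a.e., being bounded and non-zero. The periodic function
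\begin{equation}\label{q}
q(z):=\exp\big(2\pi i(z+i\pi/2)/\delta\big)
\end{equation}
maps $\St$ into $\D$. It wraps the lower edge of $\St$ around $\T$, and the upper edge around a smaller concentric circle.

\emph{Hardy spaces.} Choose a set $E_0\subset[0,\delta)-i\pi/2$ of positive length on which $|F|$ is bounded below, and apply Lemma \ref{onE} to $E=q(E_0)$. For a polynomial $g$ put $\Lambda g:=F\cdot(g\circ\varphi\circ q)$. Integrating over $E_0$ gives $\|\Lambda g\|\ge c\|g\|_{H^p}$. Integrating period by period, and using Littlewood's theorem that $C_\varphi$ is bounded on $H^p$, gives
$$\int e^{p\varepsilon|z|}|\Lambda g|^p\,d\nu\le C\sum_{n\in\Z}e^{-p\varepsilon\delta|n|}\|g\circ\varphi\|_{H^p}^p\le C\|g\|_{H^p}^p.$$
By (F2) and the inequality $|z|^n/n!\le\varepsilon^{-n}e^{\varepsilon|z|}$, the maps $g\mapsto z^n\Lambda g/n!$ extend to operators $H^p\to\BS$ of norm at most $C\varepsilon^{-n}$. So $g\mapsto e^{\zeta z}\Lambda g$ is a holomorphic family of operators for $|\zeta|<\varepsilon$. It is bounded below at $\zeta=0$, and its range lies in $\ker(W-\lambda e^{\delta\zeta}I)$. Composing with $J^{-1}$ we obtain a field.

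\emph{Bergman spaces.} For $|\zeta|<\varepsilon$ let $F_j(\zeta):=j^{(\sigma+1)/p}e^{\zeta z}Fq^j$. These are eigenvectors of $W$ for $\lambda e^{\delta\zeta}$. They depend holomorphically on $\zeta$ and tend to $0$ pointwise as $j\to\infty$. With $\eta=y+\pi/2$,
$$\|F_j(\zeta)\|^p=j^{\sigma+1}\int_0^\pi\Big(\int_\R|e^{\zeta z}F(z)|^p\,dx\Big)e^{-2\pi pj\eta/\delta}(\sin\eta)^\sigma\,d\eta.$$
The inner integral is bounded uniformly in $\zeta$ and $\eta$, so the norms are uniformly bounded. For $\zeta=0$ it is bounded below as $\eta\to0$, by Fatou's lemma, so $\inf_j\|F_j(0)\|>0$. Lemma \ref{hump} gives a field.

The last assertion is Lemma \ref{criterion}.
\end{proof}

This yields the converse of Lemma \ref{criterion} on our spaces. For $p=2$, the last assertion below is contained in \cite{ST} and \cite{CEN}.

\begin{corollary}\label{converse}
Let $T\in\EL(\B)$. Then $\lambda\in\U(T)$ if and only if $T$ has a field at $\lambda$. In particular, $\U(T)$ is an open subset of $\C$ contained in $\spt(T)$.
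\end{corollary}
\begin{proof}
Let $\psi$ be hyperbolic. For $u=1$ we have $A=B=1$, so $C_\psi$ has a field $K$ at $1$. If $\lambda\in\U(T)$, there are $c\ne0$ and $\Phi$, bounded below, with $(T-\lambda I)\Phi=c\Phi(C_\psi-I)$. Then $\mu\mapsto\Phi K(1+(\mu-\lambda)/c)$ is a field for $T$ at $\lambda$. Finally, a field at $\lambda$ restricts to a field at every nearby point.
\end{proof}

\subsection*{Non-hyperbolic symbols}
By Corollary \ref{converse} only the point spectrum matters here, and it is small whatever the weight.

\begin{proposition}\label{nonhyp}
If $\psi$ has a fixed point in $\D$, then $\spt(uC_\psi)$ is at most countable. If $\psi$ is parabolic, then $\spt(uC_\psi)$ is contained in a circle.
\end{proposition}
\begin{proof}
Let $\psi(z_0)=z_0\in\D$, and let $f$ be an eigenvector for $\lambda$ which vanishes to order $n\ge0$ at $z_0$. Comparing leading Taylor coefficients gives $\lambda=u(z_0)\psi'(z_0)^n$.

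Let $\psi$ be parabolic, and take a M\"obius map $\chi$ of the upper half-plane onto $\D$ with $\psi(\chi(z))=\chi(z\pm1)$. We have $1-|\chi(z)|^2\asymp y/|z+i|^2$. So, for $0\ne f\in\B$, the function $f(\chi(z))(z+i)^{-2\gamma}$ is bounded on $\{y\ge1\}$. It follows that $\log|f(\chi(x+i))|$ is integrable with respect to $dx/(1+x^2)$. If $f,g$ are eigenvectors for $\lambda,\mu$, which are necessarily non-zero, then $\ell(x):=\log|(f/g)(\chi(x+i))|$ satisfies $\ell(x\pm1)=\ell(x)+\log|\lambda/\mu|$ a.e. Hence
$$\int_n^{n+1}\ell\,dx=\int_0^1\ell\,dx\pm n\log|\lambda/\mu|.$$
Since $\sum_{n\ge1}n^{-2}\big|\int_n^{n+1}\ell\,dx\big|<\infty$, we conclude that $|\lambda|=|\mu|$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Hardy} and \ref{Bergman}]
Corollary \ref{converse} gives $\U(uC_\psi)\subseteq\inte\spt(uC_\psi)$. If $\psi$ is not hyperbolic, the latter set is empty by Proposition \ref{nonhyp}. If $\psi$ is hyperbolic, then $\Omega\subseteq\U(uC_\psi)$ by Theorem \ref{existence}, and the equalities follow from Proposition \ref{upper}.
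\end{proof}

\begin{proof}[Proof of Corollary \ref{question}]
We have $\lambda\in\Omega$, so there is a field $K$ at $\lambda$, and $K(\lambda)$ embeds $\B$ into the kernel. For complementation, we observe that the splitting used in \cite[Lemma 2.2 and Theorem 4.1]{AGO} produces a bounded right inverse. By \eqref{old} there is $\theta\in(0,1)$ such that $|w|\le\theta|\lambda|$ for $x$ near $-\infty$ and $|w|\ge|\lambda|/\theta$ for $x$ near $+\infty$. Counting the remaining factors, we find a positive integer $N$ with
\begin{align*}
\prod_{j=1}^n|w(z-j\delta)|&\le C(\theta|\lambda|)^ne^{N\max(x,0)},\\
\prod_{j=0}^{n-1}|w(z+j\delta)|^{-1}&\le C(\theta/|\lambda|)^ne^{N\max(-x,0)}.
\end{align*}
Take a polynomial $P_0$ such that $(z-a)^N$ divides $P_0$ and $(z-b)^N$ divides $1-P_0$, and put $P=P_0\circ\tau$. By translation invariance, $\|W^n(PF)\|\le C(\theta|\lambda|)^n\|F\|$ and $\|W^{-n}((1-P)F)\|\le C(\theta/|\lambda|)^n\|F\|$. Thus
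$$RF:=\sum_{n\ge1}\lambda^{n-1}W^{-n}((1-P)F)-\sum_{n\ge0}\lambda^{-n-1}W^n(PF)$$
defines a bounded operator with $(W-\lambda I)R=I$, and $I-R(W-\lambda I)$ is a projection onto the kernel.
\end{proof}

\section{Irregular weights and Bergman space considerations}\label{irregular}

Again $\psi$ is hyperbolic. We build weights by prescribing the size of an eigenfunction along each orbit.

\begin{lemma}\label{profile}
Let $\Psi:\R\times\St\to\C$ be holomorphic and periodic in the second variable, and suppose that $|\Psi(s,z)-\Psi(s',z)|\le C|s-s'|$. Then there is a zero-free holomorphic $F_0$ on $\St$ with $|F_0(z)|\asymp e^{\re\Psi(x,z)}$. The weight $w(z):=F_0(z)/F_0(z+\delta)$ defines, through \eqref{W}, an invertible operator $uC_\psi$. The holomorphic solutions of $w(z)F(z+\delta)=e^{\delta\zeta}F(z)$ are the functions $e^{\zeta z}F_0\,g$ with $g$ holomorphic and periodic.
\end{lemma}
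\begin{proof}
Let $H(z):=\pi^{-1/2}\int_\R\Psi(s,z)e^{-(z-s)^2}ds$, which is holomorphic on $\St$. The kernel $\pi^{-1/2}e^{-(z-s)^2}$ has integral $1$ and modulus at most $Ce^{-(x-s)^2}$. Hence $H(z)-\Psi(x,z)$ is bounded, and therefore so is $H(z)-H(z+\delta)$. Take $F_0=e^H$. The last assertion follows on dividing by $e^{\zeta z}F_0$.
\end{proof}

A first application shows that our results go beyond the reach of Theorem \ref{Caradus}, even for invertible operators on $H^2$.

\begin{proposition}\label{notonto}
On each $\B$ there is an invertible $uC_\psi$ such that $\U(uC_\psi)=\{e^{-\delta}<|\lambda|<e^\delta\}$ and $uC_\psi-\lambda I$ is surjective for no $\lambda$ in this set. In particular, no $\lambda$ satisfies \eqref{old}.
\end{proposition}
\begin{proof}
Apply Lemma \ref{profile} to
$$\Psi(s,z)=-|s|-3\sum_{j\ge1}\max(j-|s-4^j|,0)=-|s|+o(|s|).$$
Let $\lambda=e^{\delta\zeta}$, $t=\re\zeta$ and $F=e^{\zeta z}F_0$. If $|t|>1$, then $F$ is unbounded on every orbit $z+\delta\Z$, so $\lambda$ is not an eigenvalue, by (F1). If $|t|<1$, then $F$ satisfies \eqref{decay}. Theorem \ref{existence} and Corollary \ref{converse} now identify $\U(uC_\psi)$.

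Suppose that $|t|<1$ and that $W-\lambda I$ is surjective. With $k$ as in \eqref{k}, the open mapping theorem gives a bounded sequence $(H_j)$ in $\BS$ with $(W-\lambda I)H_j=k(\cdot-4^j)$, that is,
$$\frac{H_j(z+\delta)}{F(z+\delta)}-\frac{H_j(z)}{F(z)}=\frac{k(z-4^j)}{\lambda F(z)}.$$
For large $j$, let $n=\lfloor j/\delta\rfloor$ and sum over $z=4^j+l\delta$, $-n\le l<n$. The $H_j$ are uniformly bounded on $\R$, so
$$1\le C\sum_\pm\frac{|F(4^j)|}{|F(4^j\pm n\delta)|}\le C\sum_{\pm}e^{-(3\pm(t-1))n\delta}\le Ce^{-n\delta},$$
which is false for large $j$. The last claim holds because \eqref{old} implies both universality and surjectivity, by the proof of Corollary \ref{question}.
\end{proof}

From now on $\B=\Ap$. The obstruction behind Theorem \ref{anyset} is that universality forces eigenfunctions to have sharp peaks along orbits arbitrarily close to $\partial\St$.

\begin{lemma}\label{peaks}
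Let $F_0$ and $w$ be as in Lemma \ref{profile}, let $\lambda=e^{\delta\zeta_0}\in\U(W)$, and put $F=e^{\zeta_0z}F_0$. Then there are $C,c>0$ and points $z_l\in\St$ with $|\im z_l|\to\pi/2$ such that
$$|F(z_l+n\delta)|\le Ce^{-c|n|}|F(z_l)|,\qquad n\in\Z,\ l\ge1.$$
\end{lemma}
\begin{proof}
By Corollary \ref{converse}, $W$ has a field $K$ at $\lambda$. For $G\in\BS$ write $G_\zeta:=K(\lambda e^{\delta\zeta})G$. Since $K(\lambda)$ is bounded below, there are $\rho,C_1>0$, independent of $G$, such that $G_\zeta$ is holomorphic near $\{|\zeta|\le\rho\}$ and $\|G_\zeta\|^p\le C_1\|G_0\|^p$ on that disc. We have $G_\zeta=e^{\zeta z}Fg_\zeta$, where $g_\zeta(z)$ is periodic in $z$ and holomorphic in both variables. With $a_n(z):=|F(z+n\delta)|^p$,
\begin{equation}\label{unfold}
\|G_\zeta\|^p=\int_Q|e^{\zeta z}g_\zeta(z)|^p\sum_{n\in\Z}e^{p\delta n\re\zeta}a_n(z)\,d\nu(z).
\end{equation}
Taking $\zeta=0$ and $G\ne0$, we see that the periodic function $\Sigma:=\sum_na_n$ is locally integrable off a discrete set. Its partial sums are subharmonic. By the sub-mean value inequality, followed by the maximum principle around the exceptional points, $\Sigma$ is locally bounded on $\St$.

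Let $n_0=n_0(z)$ be the least index at which $a_n(z)$ is largest. Put $c_0=p\delta\rho/\pi$ and
$$\Gamma(z):=\frac1{\Sigma(z)}\sup_{n\in\Z}a_n(z)e^{c_0|n-n_0|}.$$
For each $n$, the integrand in \eqref{unfold} is at least
$$|e^{\zeta z}g_\zeta(z)|^p\,a_n(z)\exp\big(p\delta\max(n\re\zeta,n_0\re\zeta)\big).$$
On the circle $|\zeta|=\rho$, the mean of $\max(n\re\zeta,n_0\re\zeta)$ is $\rho|n-n_0|/\pi$, and the mean of $\log|e^{\zeta z}g_\zeta(z)|$ is at least $\log|g_0(z)|$. By Jensen's inequality, the mean of the integrand is therefore at least $|g_0|^pa_ne^{c_0|n-n_0|}$. Taking the supremum over $n$ and integrating over $Q$, we obtain
\begin{equation}\label{Gamma}
\int_Q|g_0|^p\,\Gamma\,\Sigma\,d\nu\le C_1\|G_0\|^p=C_1\int_Q|g_0|^p\,\Sigma\,d\nu.
\end{equation}

Suppose that $\Gamma>2C_1$ on $Q\setminus Q'$, where $Q'=\{z\in Q:|y|\le y_0\}$ and $y_0<\pi/2$. Then \eqref{Gamma} gives
$$\|G_0\|^p\le2\int_{Q'}|g_0|^p\,\Sigma\,d\nu\le C\sup_{Q'}|G_0|^p$$
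for every $G_0$ in the range of $K(\lambda)$. By Montel's theorem the unit ball of this range is compact, which is absurd since the range is isomorphic to $\BS$.

So there are points $z\in Q$, with $|y|$ arbitrarily close to $\pi/2$, at which $a_n\le2C_1e^{-c_0|n-n_0|}\Sigma$ for all $n$. Fix $N$ with $2C_1\sum_{|n|>N}e^{-c_0|n|}\le1/2$. At these points $\Sigma\le(2N+1)a_{n_0}+\Sigma/2$, and hence $a_n\le4C_1(2N+1)e^{-c_0|n-n_0|}a_{n_0}$. The points $z+n_0(z)\delta$ have the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{anyset}]
We begin with the converse. The set $\U(W)$ is open by Corollary \ref{converse}, and it lies in the spectrum, a compact subset of $\C\setminus\{0\}$. For real $\theta$, multiplication by $e^{i\theta z}$ is invertible on $\BS$ and makes $W$ similar to $e^{i\theta\delta}W$. So $\U(W)$ is rotation invariant.

For the direct part, after multiplying $u$ by a constant we may assume that $r=e^{-\delta L}$ and $R=e^{\delta L}$ with $L>0$. Let $O:=\{t\in\R:e^{\delta t}\in G\}\subseteq(-L,L)$. List the components of $O$ as $(t_j^-,t_j^+)$, $j\ge1$, each one infinitely often. If $O$ is empty, put $t_j^\pm=0$. We shall add to the profile $-L|s|$ high bumps which are felt only near $\partial\St$, and whose only corners have slopes $-t_j^-$ and $-t_j^+$.

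\smallskip
\emph{Step 1: the profile.} Fix a smooth $\chi:\R\to[0,1]$ supported in $[\frac12,\frac32]$ and equal to $1$ on $[\frac34,\frac54]$. Fix a smooth $\alpha:\R\to\overline\D$, supported in $[\frac34,\frac54]$, which equals $1$ near $1$ and takes every value in $\T$. Let $N_j=4^j$, so that the intervals $[\frac12N_j,\frac32N_j]$ are disjoint, and let $I_j=[\frac34N_j,\frac54N_j]$. With $\pm$ the sign of $s-N_j$, define
$$\beta(s):=-L|s|+\sum_{j\ge1}\chi(s/N_j)\big[(L-t_j^\pm)(s-N_j)-LN_j\big].$$
The bracket lies in $[-2LN_j,0]$ on the support of $\chi(s/N_j)$. Hence $\beta$ is Lipschitz and
\begin{equation}\label{beta}
\beta(s)\le-L|s|\ \text{ on }\R,\qquad\beta(s)=-2LN_j-t_j^\pm(s-N_j)\ \text{ on }I_j.
\end{equation}
For positive integers $k_j$ to be chosen, with $\tanh(\pi^2k_j/\delta)>1/2$, put
$$e_j(z):=\frac{\cos(2\pi k_jz/\delta)}{\cosh(\pi^2k_j/\delta)},\qquad\Psi(s,z):=\beta(s)+10L\sum_{j\ge1}N_j\,\alpha(s/N_j)\,e_j(z).$$
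Each $e_j$ is periodic, $|e_j|\le1$ on $\overline\St$, and $e_j(\xi)=1$ at $\xi:=-i\pi/2$. Moreover $|e_j|\ge1/2$ when $|y|$ is close enough to $\pi/2$, and $e_j\to0$ pointwise on $\St$ as $k_j\to\infty$.

Let $\Psi_j$, $j\ge0$, be defined like $\Psi$ but with only the first $j$ terms of the last sum. The functions $\Psi$ and $\Psi_j$ are Lipschitz in $s$, with a constant independent of $z$, of $j$ and of the integers $k_i$. Let $F_0$ and $W$ be given by Lemma \ref{profile}, and put
$$Z(t,z):=\int_\R e^{p(\re\Psi(s,z)+ts)}ds,\qquad Z_j(t,z):=\int_\R e^{p(\re\Psi_j(s,z)+ts)}ds.$$
By the Lipschitz bound, the sum of the first integrand over $s\in x+\delta\Z$ is comparable to its integral. So, for periodic $g$ and $\zeta$ in a bounded set,
\begin{equation}\label{norm}
\|e^{\zeta z}F_0\,g\|^p\asymp\int_Q|g(z)|^pZ(\re\zeta,z)\,d\nu(z).
\end{equation}

\smallskip
\emph{Step 2: choice of the $k_j$.} For $|t|<L$ the $Z_j$ are finite. They converge pointwise to $Z$, because $\Psi_j=\Psi$ for $s\le2N_j$ and $\Psi_j=\beta$ for $s>2N_j$. Starting from $g_0=1$, we choose $k_1,g_1,k_2,g_2,\dots$ in turn, the $g_j$ being bounded, holomorphic and periodic.

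The difference $Z_j-Z_{j-1}$ is an integral over $I_j$. It is bounded independently of $t$, $z$ and $k_j$, and for each $z\in\St$ it tends to $0$, uniformly in $|t|<L$, as $k_j\to\infty$. Since $\nu(Q)<\infty$, dominated convergence lets us fix $k_j$ with
$$\int_Q|g_i|^p\sup_{|t|<L}|Z_j-Z_{j-1}|\,d\nu\le2^{-j},\qquad0\le i<j.$$
Next, $Z_j(t,z)-Z_j(t,\xi)$ is an integral over a bounded interval. It extends continuously to $[-L,L]\times\overline Q$ and vanishes for $z=\xi$ and $z=\xi+\delta$. With $q$ as in \eqref{q}, these are the only points of $\overline Q$ at which $|1+q|$ attains its maximum. So, if $g_j$ is a high enough power of $1+q$, normalized by $\int_Q|g_j|^pd\nu=1$, then $\int_Q|g_j|^pZ_j(t,\cdot)\,d\nu$ differs from $Z_j(t,\xi)$ by at most $1$ for all $|t|<L$. This completes the induction. Summing the errors, we get for $|t|<L$ and $j\ge1$
\begin{equation}\label{errors}
\int_QZ(t,\cdot)\,d\nu<\infty,\qquad\Big|\int_Q|g_j|^pZ(t,\cdot)\,d\nu-Z_j(t,\xi)\Big|\le2.
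\end{equation}
If $|t|\ge L$, then $Z(t,\cdot)\equiv\infty$, since $\Psi=-L|s|$ for $s<0$ and on the intervals $[\frac32N_j,2N_j]$. By \eqref{norm}, \eqref{errors} and Lemma \ref{profile}, $\spt(W)=\{r<|\lambda|<R\}$.

\smallskip
\emph{Step 3: $G\subseteq\U(W)$.} Let $\lambda=e^{\delta\zeta_0}$ with $t_0=\re\zeta_0\in O$. There is $\varepsilon>0$ such that $[t_0-2\varepsilon,t_0+2\varepsilon]\subset(t_j^-,t_j^+)$ for infinitely many $j$, and we consider only those $j$. Let $|\zeta-\zeta_0|<\varepsilon$ and $t=\re\zeta$. At $s=N_j$ the function $\re\Psi_j(s,\xi)+ts$ takes the value $P_j:=(8L+t)N_j\ge7LN_j$. By \eqref{beta} it is at most
$$P_j-\varepsilon|s-N_j|\ \text{ on }I_j,\qquad\tfrac{10}{4}LN_j-\varepsilon|s|\le P_j-\varepsilon|s|\ \text{ off }I_j.$$
Together with the Lipschitz bound, this gives $Z_j(t,\xi)\asymp e^{pP_j}$, uniformly in $j$ and $t$. By \eqref{norm} and \eqref{errors}, the functions
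$$F_j(\zeta):=e^{-(8L+\zeta)N_j}\,e^{\zeta z}F_0\,g_j$$
satisfy $\|F_j(\zeta)\|\asymp1$ for large $j$, uniformly in $\zeta$. They are eigenvectors of $W$ for $e^{\delta\zeta}$ and depend holomorphically on $\zeta$. They tend to $0$ pointwise, because the normalization makes $(g_j)$ locally bounded on $\St$. Lemmas \ref{hump} and \ref{criterion} give $\lambda\in\U(W)$.

\smallskip
\emph{Step 4: $\U(W)\subseteq G$.} Let $\lambda=e^{\delta\zeta_0}\in\U(W)$ and $t=\re\zeta_0$. Then $|t|<L$ by Step 2. Take $z_l=x_l+iy_l$ as in Lemma \ref{peaks}, and put $\phi_l(s):=\re\Psi(s,z_l)+ts$. That lemma and the Lipschitz bound give $C_2,c_2>0$ with
\begin{equation}\label{peak}
\phi_l(s)\le\phi_l(x_l)+C_2-c_2|s-x_l|,\qquad s\in\R,\ l\ge1.
\end{equation}
Fix $j$. For large $l$ we have $|e_j(z_l)|\ge1/2$, and there is $s\in I_j$ with $\alpha(s/N_j)e_j(z_l)=|e_j(z_l)|$. By \eqref{beta}, $\phi_l(s)\ge5LN_j-\frac72LN_j$. As $j$ is arbitrary, \eqref{peak} forces $\phi_l(x_l)\to\infty$. The $\phi_l$ are uniformly bounded above on each half-line $(-\infty,s_0]$, so $x_l\to+\infty$.

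On $(0,\infty)\setminus\{N_1,N_2,\dots\}$ the function $\phi_l$ is smooth, and $|\phi_l''(s)|\le C/s$ uniformly in $l$. At $N_j$ its left derivative is $t-t_j^-$ and its right derivative is $t-t_j^+$, because $\alpha$ is constant near $1$. Let $d=2C_2/c_2$. By \eqref{peak}, $\phi_l(x_l\pm d)\le\phi_l(x_l)-c_2d/2$. So there are points of smoothness $s_1\in(x_l-d,x_l)$ and $s_2\in(x_l,x_l+d)$, different from all the $N_j$, with
$$\phi_l'(s_1)\ge c_2/2,\qquad\phi_l'(s_2)\le-c_2/2.$$
For large $l$ the interval $[s_1,s_2]$ contains at most one of the $N_j$, and $\phi_l'$ varies by less than $c_2/2$ on each subinterval which contains none. Hence $s_1<N_j<s_2$ for some $j$, and $t-t_j^->0>t-t_j^+$. This means that $t\in O$, that is, $\lambda\in G$.
\end{proof}

\begin{remark}
Step 2 is where Bergman spaces differ from Hardy spaces: $\nu$ lives inside $\St$, where $e_j$ can be made small, and not on $\partial\St$, where it cannot. For a given irregular weight on $\Ap$, Corollary \ref{converse} is still an exact criterion for universality, but we do not have a closed formula for $\U(uC_\psi)$ in terms of $u$. By Theorem \ref{anyset}, this set cannot in general be described by two radii, and it is not determined by the point spectrum.
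\end{remark}

\end{document}
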